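\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\PGO}{\mathrm{PGO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ques}[defi]{Question}
\newtheorem{rem}[defi]{Remark}
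\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[A connected group acting on the motive of a quadric]
{The action of a connected group on the Chow motive of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the smooth projective quadric of a quadratic form $q$ over a field of characteristic not $2$, and let $G$ be the identity component of its automorphism group. We show that the generic point of $G$ acts nontrivially on the Chow motive of $X$ in each of the following cases:

(i) $q$ has even dimension, nontrivial discriminant, and an even Clifford algebra of index at least $4$;

(ii) $q$ belongs to an explicit family which meets every power of the fundamental ideal.

When $\dim X=4$, condition (i) is also necessary. Thus a connected semisimple group can move a cycle class on a projective homogeneous variety. We prove that the least codimension in which this happens is $3$.

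\medskip

R\'esum\'e. Un point de la composante neutre du groupe des automorphismes d'une quadrique peut agir non trivialement sur son motif de Chow. On d\'etermine les quadriques de dimension $4$ pour lesquelles cela se produit. Sur une vari\'et\'e projective homog\`ene, les classes de codimension au plus $2$ sont toujours invariantes, mais celles de codimension $3$ ne le sont pas toujours.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic not $2$. For a smooth projective $k$-variety $Z$, write $\CH(Z)$ for its Chow ring and $\Delta\subset Z\times Z$ for the diagonal. An automorphism $g$ of $Z$ acts on the Chow motive of $Z$ through the class of its graph $\Gamma_g$.

\begin{defi}\label{def-inv}
Let $G$ be a connected reductive $k$-group acting on $Z$.

(1) A class $\sigma\in\CH(Z)$ is \emph{$G$-invariant} if $g^*\sigma_F=\sigma_F$ for every field extension $F/k$ and every $g\in G(F)$.

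(2) The group $G$ \emph{acts trivially on the motive} of $Z$ if $[\Gamma_g]=[\Delta]$ in $\CH(Z_F\times Z_F)$ for every $F/k$ and every $g\in G(F)$.

Replacing $\CH$ by $\CH/2$ gives the same notions \emph{modulo $2$}.
\end{defi}

A point of $G$ which is $R$-equivalent to $1$ fixes every class. In particular, if $k$ is algebraically closed, $G(k)$ acts trivially on $\CH(Z)$. Over other fields this can fail. A point of a torus which is not $R$-equivalent to $1$ moves a zero-cycle on any smooth equivariant compactification of the torus (Colliot-Th\'el\`ene and Sansuc \cite{CTS}).

Projective homogeneous varieties behave much better. Such a variety is rational as soon as it has a rational point, and its Grothendieck group is torsion-free (Panin \cite{Pa}). So the group acts trivially on zero-cycles, on $K_0$, and on the Chow ring modulo torsion. This leads to two questions.

\begin{ques}\label{ques1}
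Let $Z$ be a projective homogeneous variety under a connected semisimple group $G$. Is every class in $\CH(Z)$ invariant under $G$?
\end{ques}

\begin{ques}\label{ques2}
Under the same hypotheses, does $G$ act trivially on the motive of $Z$?
\end{ques}

Question \ref{ques2} is Question \ref{ques1} for the diagonal of $Z\times Z$, which is homogeneous under $G\times G$. We have not found these questions printed in this form, and we know of no earlier counterexample to either. We show that both have a negative answer, already for quadrics.

Let $q$ be a nondegenerate quadratic form of dimension at least $3$. Write $X_q$ for its projective quadric, $C_0(q)$ for its even Clifford algebra, and $G_q$ for the identity component of the automorphism group of $X_q$. Thus $G_q=\SO(q)$ if $\dim q$ is odd, and $G_q=\PGO^+(q)$ if $\dim q$ is even. Our main results are the following.

\begin{thm}[cf. Theorem \ref{main1}]\label{intro1}
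\leavevmode

(1) Suppose that $q$ has even dimension and nontrivial discriminant, and that $C_0(q)$ has index at least $4$ over its centre. Then $G_q$ does not act trivially on the motive of $X_q$, even modulo $2$.

(2) Suppose that $\dim q=6$. Then $G_q$ acts trivially on the motive of $X_q$ if and only if $C_0(q)$ is not a division algebra.

(3) For every $m\geq1$ there are a purely transcendental extension $K/k$ and an anisotropic form $q\in I^m(K)$ of dimension $3\cdot2^m$ for which the conclusion of (1) holds.
\end{thm}

\begin{thm}[cf. Theorem \ref{main2}]\label{intro2}
Question \ref{ques1} has a positive answer for classes of codimension at most $2$. Over a suitable purely transcendental extension of $k$, it has a negative answer in codimension $3$.
\end{thm}

The group $G_q$ was known to be $R$-trivial, so that Question \ref{ques2} has a positive answer, in the following cases, among others:

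(i) $\dim q$ is odd or equal to $4$, since $G_q$ is then a rational variety;

(ii) $\dim q=6$ and $C_0(q)$ is not a division algebra (Merkurjev \cite{Me}).

\noindent
It was known not to be $R$-trivial in the following cases:

(iii) $\dim q=6$ and $C_0(q)$ is a division algebra (Merkurjev \cite{Me});

(iv) certain forms of dimension $8$ with trivial discriminant (Gille \cite{Gi});

(v) certain forms in $I^m$, for each $m$ (Bhaskhar \cite{Bh}).

\noindent
Further examples are due to Berhuy, Monsurr\`o and Tignol \cite{BMT}, who use cohomological invariants, and recently to Archita and Becher \cite{AB}. These results leave open whether the points which are not $R$-equivalent to $1$ are seen by the motive of the quadric. We use (ii) for one implication in Theorem \ref{intro1} (2). We do not use (iii), (iv) or (v), and we obtain a short new proof of (iii).

Here is the idea. Let $\rho\colon G\times Z\to Z$ be the action. If $\sigma$ is invariant, then $\rho^*\sigma-p_2^*\sigma$ is supported over finitely many divisors of $G$, as in the argument of Bloch and Srinivas \cite{BS}. These divisors are defined over $k$. We intersect with a test cycle which exists only over a larger field, and obtain a relation in $\Pic(G)$. For a quadric, the relation says that the class of $\CO(1)$ is represented, modulo $2$, by divisors along which $q$ can never acquire Witt index exactly $1$. We then show that such divisors do not represent this class.

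\medskip

The paper is organized as follows.

In \S\ref{2} we collect the positive results and construct the obstruction in the Picard group (Proposition \ref{prop-obs}).

In \S\ref{3} we compute it for the diagonal of a quadric (Theorem \ref{thm-diag}) and for an incidence variety of codimension $3$ (Theorem \ref{thm-inc}).

Section \ref{4} treats forms with nontrivial discriminant. In dimension $6$ the obstruction is read off from the degree of a hypersurface (Proposition \ref{prop-six}). The general case follows by index reduction (Theorem \ref{thm-outer}).

In \S\ref{5} we restrict the obstruction to a torus of common norms and study it by specialization (Theorem \ref{thm-torus}). This gives examples with trivial discriminant.

In \S\ref{6} we prove the main results and draw some consequences.

\bigskip

\textbf{Conventions and notation.}

All fields have characteristic not $2$, and all quadratic forms are nondegenerate. Semisimple and reductive groups are connected. We write $i_W(q)$ for the Witt index of $q$, $\BH$ for the hyperbolic plane, and $I^m(K)$ for the $m$-th power of the fundamental ideal of the Witt ring of $K$. The discriminant is the signed discriminant. The class of a hyperplane section of a quadric is denoted by $h$.

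A group $G$ is \emph{$R$-trivial} if $G(F)/R=1$ for every extension $F/k$. If $G$ is a rational variety and $F$ is infinite, then $G(F)/R=1$.

If $k'/k$ is a regular extension and $D$ is an integral $k$-variety, then $D_{k'}$ is integral, and we write $k'(D)$ for its function field. Intersection products are those of \cite{Fu}.

\section{Preliminaries on invariant classes}\label{2}

In this section $Z$ is a smooth, projective, geometrically integral $k$-variety, and $H$ is a semisimple group or a torus acting on $Z$. We denote the action by $\rho\colon H\times Z\to Z$ and the projections of $H\times Z$ by $p_1$ and $p_2$. We first give cases in which invariance is automatic. We then derive a necessary condition for it.

\subsection{First properties}

\begin{lem}\label{lem-basic}
Let $\sigma\in\CH(Z)$.

(1) If $g\in H(F)$ is $R$-equivalent to $1$, then $g^*\sigma_F=\sigma_F$.

(2) The class $\sigma$ is $H$-invariant if and only if it is fixed by the generic point of $H$, viewed as an element of $H(k(H))$. The same holds modulo $2$.
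\end{lem}

\begin{proof}
If $U\subset\BA^1_F$ is open, then $\CH(Z_F)\to\CH(U\times Z_F)$ is surjective. So a class on $U\times Z_F$ has the same restriction over all $F$-points of $U$. This gives (1).

For (2), note that $\rho^*\sigma-p_2^*\sigma$ restricts to $g^*\sigma-\sigma$ over a point $g$ of $H$. The local rings of $H$ are regular. Specializing along a regular system of parameters \cite[\S20.3]{Fu}, we see that a class which vanishes on the generic fibre of $p_1$ vanishes on every fibre. The same argument applies modulo $2$.
\end{proof}

Let $H$ act on $Z\times Z$ through the first factor. Then $g^*[\Delta]=[\Gamma_g]$. So $H$ acts trivially on the motive of $Z$ exactly when $[\Delta]$ is $H$-invariant, and Lemma \ref{lem-basic} applies to this property as well.

\begin{prop}\label{prop-codim2}
Suppose that $H$ is semisimple and that $Z$ is homogeneous under $H$. If $c\leq2$, every class in $\CH^c(Z)$ is $H$-invariant.
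\end{prop}

\begin{proof}
By Panin's theorem \cite{Pa}, $K_0(Z_F)$ is the Grothendieck group of a separable $F$-algebra. It is therefore torsion-free, and it injects into $K_0(Z_{\bar F})$. The group $H_{\bar F}$ is rational, and the proof of Lemma \ref{lem-basic} (1) applies to $K_0$. Hence $H(F)$ acts trivially on $K_0(Z_F)$.

The natural map from $\CH^c(Z_F)$ to the $c$-th graded piece of the topological filtration of $K_0(Z_F)$ is equivariant. It is injective for $c\leq2$ by \cite[Example 15.3.6]{Fu}.
\end{proof}

\subsection{An obstruction in the Picard group}

We recall two formulas from \cite[Lemme 6.9]{Sa}. If $H$ is a torus with character module $\widehat H$, then $\Pic(H)=H^1(k,\widehat H)$. If $H$ is semisimple with fundamental group $\mu$, then $\Pic(H)=\widehat\mu(k)$, the group of characters of $\mu$ defined over $k$. In both cases,
\begin{equation}\label{eq-pic}
\Pic(H)\xrightarrow{\ \sim\ }\Pic(H_{k'})\qquad\text{for every regular extension }k'/k.
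\end{equation}

Fix a regular extension $k'/k$ and an integer $c\geq1$. For $\sigma\in\CH^c(Z)$ and $\gamma\in\CH_{c-1}(Z_{k'})$, put
\begin{equation}\label{eq-lambda}
\lambda(\sigma,\gamma):=p_{1*}\bigl(\rho^*\sigma\cdot p_2^*\gamma\bigr)\in\Pic(H_{k'})=\Pic(H).
\end{equation}

\begin{prop}\label{prop-obs}
Suppose that $\sigma$ is $H$-invariant modulo $2$. Then there are prime divisors $D_1,\dots,D_l$ of $H$ and classes $\beta_i\in\CH^{c-1}(Z_{k(D_i)})$ such that:

(a) $\lambda(\sigma,\gamma)\equiv[D_1]+\dots+[D_l]\pmod{2\,\Pic(H)}$;

(b) for each $i$, the degree of $\beta_i\cdot\gamma$, computed over $k'(D_i)$, is odd.
\end{prop}

\begin{proof}
The class $\rho^*\sigma-p_2^*\sigma$ is divisible by $2$ on the generic fibre of $p_1$. It is then divisible by $2$ over a dense principal open subset of $H$. Let $D_1,D_2,\dots$ be the irreducible components of the complement. The localization sequence gives
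\begin{equation}\label{eq-loc}
\rho^*\sigma-p_2^*\sigma=2\alpha+\sum_i\iota_{i*}\widetilde\beta_i ,
\end{equation}
where $\alpha\in\CH^c(H\times Z)$, the map $\iota_i$ is the inclusion of $D_i\times Z$, and $\widetilde\beta_i$ is a class of dimension $\dim H+\dim Z-c$ on $D_i\times Z$. Let $\beta_i\in\CH^{c-1}(Z_{k(D_i)})$ be the generic fibre of $\widetilde\beta_i$.

Extend scalars to $k'$, multiply \eqref{eq-loc} by $p_2^*\gamma$ and apply $p_{1*}$. We have $\sigma\cdot\gamma=0$ for reasons of dimension, so the left side becomes $\lambda(\sigma,\gamma)$. The term $2\alpha$ contributes an element of $2\,\Pic(H_{k'})$.

Since $Z$ is smooth, the product of $\widetilde\beta_i$ with $\gamma$ is defined on $(D_i\times Z)_{k'}$. It commutes with $\iota_{i*}$ and with restriction to open subsets \cite[\S8.1]{Fu}. This product has dimension $\dim D_i$, so its image under $p_{1*}$ is $m_i[(D_i)_{k'}]$ for some integer $m_i$. Restricting to the generic point gives $m_i=\deg(\beta_i\cdot\gamma)$. Keep those $D_i$ for which $m_i$ is odd, and use \eqref{eq-pic}.
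\end{proof}

\section{The Witt index along a divisor}\label{3}

In this section $q$ is a form of even dimension at least $6$ on a $k$-vector space $V$. We put $X=X_q$, $G=G_q$ and $d=\dim X$. We fix a homomorphism $H\to G$, where $H$ is a semisimple group or a torus. Our aim is to translate Proposition \ref{prop-obs} into a statement about quadratic forms.

\subsection{The diagonal}

The group $G=\GO^+(q)/\BG_m$ is a locally closed subvariety of $\BP(\End V)$. Let $\varepsilon\in\Pic(G)$ be the class of $\CO(1)$, and let $\varepsilon_H$ be its pullback to $H$. The sections of $\CO(1)$ over $G$ are the regular functions on $\GO^+(q)$ which are homogeneous of degree $1$.

For $\xi\in X(k')$, the orbit map $G_{k'}\to X_{k'}$ is induced by a linear map $\End V\to V$ with no zero on $\GO^+(q)$. So the orbit map $o_\xi\colon H_{k'}\to X_{k'}$ satisfies
\begin{equation}\label{eq-orbit}
o_\xi^*h=\varepsilon_H .
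\end{equation}

\begin{defi}\label{def-exc}
An extension $F/k$ is \emph{exceptional} for $q$ if there is no extension $L/F$ with $i_W(q_L)=1$. A prime divisor $D\subset H$ is \emph{exceptional} if $k(D)$ is.
\end{defi}

The next lemma is standard.

\begin{lem}\label{lem-curve}
If $i_W(q_L)=1$, every $1$-cycle on $X_L$ has even degree.
\end{lem}

\begin{proof}
Write $q_L=\BH\perp q'$ with $q'$ anisotropic, and take $x\in X(L)$. The tangent hyperplane section at $x$ is the cone over $X_{q'}$ with vertex $x$. Its complement is $\BA^d_L$, and the cone without its vertex is a line bundle over $X_{q'}$. So $\CH_1(X_L)$ is generated by the cones over the closed points of $X_{q'}$. Such a cone has the same degree as the point, and this degree is even by Springer's theorem on extensions of odd degree.
\end{proof}

\begin{thm}\label{thm-diag}
Suppose that $H$ acts trivially on the motive of $X$ modulo $2$. Then $\varepsilon_H$ is congruent modulo $2\,\Pic(H)$ to a sum of classes of exceptional divisors.
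\end{thm}

\begin{proof}
Let $k'=k(X)$ and take $\xi\in X(k')$. We apply Proposition \ref{prop-obs} to
\[
Z=X\times X,\qquad \sigma=[\Delta],\qquad c=d,\qquad \gamma=[\xi]\times h ,
\]
with $H$ acting on the first factor. The class $\rho^*\sigma$ is the graph of the action $H\times X\to X$. Its restriction to $H\times\{\xi\}\times X$ is the graph of $o_\xi$. Hence $\lambda(\sigma,\gamma)=o_\xi^*h=\varepsilon_H$.

It remains to see that each divisor $D_i$ of Proposition \ref{prop-obs} is exceptional. Suppose that $L/k(D_i)$ satisfies $i_W(q_L)=1$, and take $x\in X(L)$. The restriction of $\beta_i$ to $\{x\}\times X_L$ is a $1$-cycle of degree $\deg(\beta_i\cdot([x]\times h))$. Over an algebraically closed extension of $k(D_i)$ containing $L$ and $k'(D_i)$, the points $x$ and $\xi$ are rationally equivalent. So this degree equals $\deg(\beta_i\cdot\gamma)$, which is odd. This contradicts Lemma \ref{lem-curve}.
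\end{proof}

\subsection{An incidence variety}\label{3.2}

Suppose now that $\dim q=8$ and that $q$ has trivial discriminant. The variety of totally isotropic subspaces of dimension $4$ then has two components. Each is geometrically integral of dimension $6$ and homogeneous under $G$. Let $Y$ be one of them, and put
\[
I:=\{(x,U)\in X\times Y\ :\ x\subset U\}.
\]
This is a $\BP^3$-bundle over $Y$, so it has codimension $3$ in $X\times Y$. We let $H$ act on the first factor of $X\times Y$.

For $x\in X(L)$, let $Y_x\subset Y_L$ be the fibre of $I$ over $x$, and write $q_L=\BH\perp q'$. Then $Y_x$ is one of the two families of planes of the four-dimensional quadric $X_{q'}$. By the Klein correspondence, $Y_x$ is a Severi--Brauer variety of dimension $3$, and $X_{q'}$ is its variety of lines.

\begin{lem}\label{lem-SB}
If $i_W(q_L)=1$, every $1$-cycle on $Y_x$ has even degree in $(Y_x)_{\bar L}\cong\BP^3_{\bar L}$.
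\end{lem}

\begin{proof}
Let $A$ be the central simple algebra of degree $4$ attached to $Y_x$. The variety of lines of $Y_x$ has a rational point if and only if the index of $A$ divides $2$ \cite[(1.17)]{KMRT}. Since $q'$ is anisotropic, $A$ is a division algebra.

The sheaves $\CO(1)^{\oplus4}$ and $\CO(-1)^{\oplus4}$ descend to vector bundles on $Y_x$ with an action of $A$ or of its opposite. If $C\subset Y_x$ is a curve, the cohomology groups of these bundles on $C$ have dimensions divisible by $16$. Hence $4$ divides $\chi(C_{\bar L},\CO(1))$ and $\chi(C_{\bar L},\CO(-1))$. The difference of these two integers is $2\deg C$.
\end{proof}

\begin{thm}\label{thm-inc}
Suppose that $[I]\in\CH^3(X\times Y)$ is $H$-invariant modulo $2$. Then $\varepsilon_H$ is congruent modulo $2\,\Pic(H)$ to a sum of classes of exceptional divisors.
\end{thm}

\begin{proof}
The form $q$ is hyperbolic over $k'=k(Y)$. Take $\xi\in X(k')$ and a plane $\Pi$ in $Y_\xi\cong\BP^3_{k'}$. We apply Proposition \ref{prop-obs} with $\sigma=[I]$ and $\gamma=[\xi]\times[\Pi]$.

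Let $I_\Pi$ be the inverse image of $\Pi$ in $I$. It projects to the tangent hyperplane section of $X$ at $\xi$. A point $y\neq\xi$ of this section determines a line of $Y_\xi$, and the fibre of $I_\Pi$ over $y$ is the intersection of this line with $\Pi$. So the projection is birational, and the image of $[I_\Pi]$ in $\CH^1(X_{k'})$ is $h$. By base change along $o_\xi$, we get $\lambda(\sigma,\gamma)=o_\xi^*h=\varepsilon_H$.

Suppose that $L/k(D_i)$ satisfies $i_W(q_L)=1$, and take $x\in X(L)$. The restriction of $\beta_i$ to $\{x\}\times Y_x$ is a $1$-cycle. Geometrically, the pairs formed by a point $x$ of $X$ and a plane of $Y_x$ vary in a connected family. So this $1$-cycle has degree $\deg(\beta_i\cdot\gamma)$, which is odd. This contradicts Lemma \ref{lem-SB}. Hence each $D_i$ is exceptional.
\end{proof}

\section{Forms with nontrivial discriminant and Question \ref{ques2}}\label{4}

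In this section $q$ is a form of even dimension at least $6$ over $k$. We apply Theorem \ref{thm-diag} with $H=G_q$, first in dimension $6$ and then in general.

\subsection{Dimension six}

\begin{prop}\label{prop-six}
Suppose that $\dim q=6$ and that $C_0(q)$ is a division algebra. Then $G_q$ does not act trivially on the motive of $X_q$ modulo $2$.
\end{prop}

\begin{proof}
Write $G=G_q$, $X=X_q$ and $C=C_0(q)$. The centre $E$ of $C$ is a quadratic field extension of $k$, and $C$ has degree $4$ over $E$. In particular $E$ is infinite. By the isomorphism between the types $D_3$ and $A_3$ \cite[\S15.D]{KMRT}, we have $G_E\cong\PGL_1(C)$. This is the complement in $\BP(C)=\BP^{15}_E$ of the quartic defined by the reduced norm.

The fundamental group of $G$ has character group $\BZ/4$, on which the Galois group acts through $\Gal(E/k)$ by $-1$. So $2\,\Pic(G)=0$, and $\Pic(G)$ injects into $\Pic(G_E)$.

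We have $\varepsilon\neq0$. Otherwise there would be an invertible function on $\GO^+(q)$, homogeneous of degree $1$. By Rosenlicht's lemma it would be a multiple of a character. Such a character takes the value $-1$ on $-1\in\SO(q)$, which is impossible since $\SO(q)$ is semisimple.

By Theorem \ref{thm-diag}, it now suffices to show that every exceptional divisor $D\subset G$ has class $0$. Let $D'$ be a component of $D_E$, and put $F=E(D')$. The field $F$ contains $k(D)$, so the isotropic form $q_{F(X)}$ has Witt index at least $2$. Its discriminant is trivial, so it is hyperbolic. Thus $F(X)$ splits the $E$-algebra $C$. The geometric Picard group of $X$ is generated by $h$, which is defined over $F$. It follows that $\Br(F)\to\Br(F(X))$ is injective. Hence $F$ splits $C$.

Let $m$ be the degree of the closure of $D'$ in $\BP(C)$. Projecting from an $E$-point outside this hypersurface makes $F$ an extension of degree $m$ of a purely transcendental extension of $E$. Since $C$ has index $4$, we get $4\mid m$. Then $D'$ is linearly equivalent in $\BP(C)$ to a multiple of the quartic, so $[D']=0$ in $\Pic(G_E)$. Therefore $[D]=0$.
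\end{proof}

\subsection{The general case}

\begin{lem}\label{lem-hyp}
Let $q=\BH\perp q'$. If $G_q$ acts trivially on the motive of $X_q$ modulo $2$, then $G_{q'}$ acts trivially on the motive of $X_{q'}$ modulo $2$.
\end{lem}

\begin{proof}
Let $(u,u')$ be a hyperbolic basis of $\BH$. Let $\alpha\subset X_{q'}\times X_q$ be the variety of pairs $(x',x)$ such that $x$ lies on the line through $[u]$ and $x'$. By Rost's decomposition of the motive of an isotropic quadric \cite[Theorem 66.2 and Proposition 70.1]{EKM}, the correspondence $\alpha$ identifies a Tate twist of the motive of $X_{q'}$ with a direct summand of the motive of $X_q$. In particular it has a left inverse.

Let $g'\in G_{q'}(F)$. Lift it to a proper similitude of $q'_F$, with multiplier $a$. Extending it by $u\mapsto u$ and $u'\mapsto au'$ gives a point $g\in G_q(F)$, and $\Gamma_g\circ\alpha=\alpha\circ\Gamma_{g'}$. If $[\Gamma_g]=[\Delta]$ modulo $2$, composing with the left inverse of $\alpha$ gives $[\Gamma_{g'}]=[\Delta]$ modulo $2$.
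\end{proof}

We shall use Merkurjev's index reduction theorem in the following form \cite[Theorem 30.5]{EKM}. Let $A$ be a central division algebra over a field $F$, and let $\varphi$ be a form of dimension at least $3$ over $F$. Then $A_{F(X_\varphi)}$ fails to be a division algebra if and only if there is a homomorphism of $F$-algebras $C_0(\varphi)\to A$.

\begin{thm}\label{thm-outer}
Suppose that $q$ has nontrivial discriminant and that $C_0(q)$ has index at least $4$ over its centre. Then $G_q$ does not act trivially on the motive of $X_q$ modulo $2$.
\end{thm}

\begin{proof}
We use induction on $\dim q$. The case of dimension $6$ is Proposition \ref{prop-six}. Suppose that $\dim q\geq8$, and write $q_{k(X_q)}=\BH\perp q'$. By Lemma \ref{lem-hyp}, it is enough to check that $q'$ satisfies the hypotheses of the theorem.

The extension $k(X_q)/k$ is regular, so $q'$ has nontrivial discriminant. Let $E$ be the centre of $C_0(q)$, and let $A$ be the division $E$-algebra Brauer equivalent to $C_0(q)$. Then $C_0(q')$ is Brauer equivalent to $A_{E(X_q)}$.

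The field $E(X_q)$ is a quadratic extension of a purely transcendental extension of $E$. So if $\deg A\geq8$, the index of $A_{E(X_q)}$ is at least $4$. If $\deg A=4$, there is no homomorphism $C_0(q_E)\to A$, because the simple factors of $C_0(q_E)$ have dimension at least $64$. In this case $A_{E(X_q)}$ is still a division algebra.
\end{proof}

\section{A torus of common norms and Question \ref{ques1}}\label{5}

In this section $d_1,d_2,d_3\in k^\times$ are independent modulo squares. We take either $r=3$, or $r=4$ and $d_4=d_1d_2d_3$. Put
\[
k_i=k(\sqrt{d_i}),\qquad M=k_1k_2k_3,\qquad \Sigma=\Gal(M/k).
\]
We study the tori
\[
\widetilde T:=\Bigl\{(z_i)\in\prod_{i=1}^r\Res_{k_i/k}\BG_m\ :\ N_{k_1/k}z_1=\dots=N_{k_r/k}z_r\Bigr\},
\qquad T:=\widetilde T/\BG_m .
\]
Common norms from three quadratic extensions were studied by Shapiro, Tignol and Wadsworth \cite{STW}. Their use as multipliers of forms over a valued field is the device behind the examples of \cite{Gi}. What we need here is information on the divisors of $T$.

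Call an extension $F/k$ \emph{mild} if no $d_i$ is a square in $F$ and the $d_i$ are not all equal in $F^\times/F^{\times2}$. An extension of odd degree of a mild field is mild.

\subsection{Divisors on the torus}

Let $x_i$ and $y_i$ be the two coordinate characters of $\Res_{k_i/k}\BG_m$ over $M$. In additive notation, $x_i+y_i$ is independent of $i$ on $\widetilde T$. Put $e_i=(x_i-y_i)/2$. The character lattice of $T$ is
\[
\Lambda=\Bigl\{\sum a_ie_i\ :\ a_i\in\BZ,\ \sum a_i\text{ even}\Bigr\}\subset\BQ^r .
\]
An element $\tau\in\Sigma$ multiplies $e_i$ by the sign $\tau(\sqrt{d_i})/\sqrt{d_i}$. In particular $(\BQ^r)^\Sigma=0$.

Put $W=(\frac12\BZ)^r/\Lambda$, and let $e\in W$ be the nonzero element of $\BZ^r/\Lambda$. For $w\in W$, let $J$ be the set of indices at which $w$ has a nonintegral coordinate, and put $d_J=\prod_{i\in J}d_i$. Counting parities gives
\begin{equation}\label{eq-W}
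2w=|J|\,e,\qquad
\tau w=\begin{cases}w&\text{if $\tau$ fixes $\sqrt{d_J}$},\\ w+e&\text{otherwise.}\end{cases}
\end{equation}

Let $K/k$ be a purely transcendental extension. The coordinate ring of $T_{KM}$ is the factorial ring $KM[\Lambda]$. For a nonzero element $f$ of this ring, let $a_i^+$ and $a_i^-$ be the largest and the smallest $i$-th coordinate of a character occurring in $f$. Put
\[
b(f):=\sum_i\frac{a_i^++a_i^-}{2}\,e_i\in(\tfrac12\BZ)^r .
\]
Then $b(ff')=b(f)+b(f')$ and $b(\tau f)=\tau b(f)$. The units of $KM[\Lambda]$ are the nonzero multiples of characters, and $b$ maps them into $\Lambda$. So $b$ induces a $\Sigma$-equivariant homomorphism $\Div(T_{KM})\to W$. If $f\in K(T)^\times$, then $b(f)\in(\BQ^r)^\Sigma=0$. We thus obtain a homomorphism
\[
b\colon\Pic(T_K)\to W .
\]
Let $\varepsilon_T\in\Pic(T_K)$ be the class of the line bundle whose sections are the functions on $\widetilde T_K$ that are homogeneous of degree $1$.

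\begin{lem}\label{lem-b}
(1) We have $b(\varepsilon_T)=e\neq0$.

(2) The homomorphism $b$ vanishes on $2\,\Pic(T_K)$.

(3) If $D$ is a prime divisor of the $k$-torus $T$ and $b(D)\neq0$, then $k(D)$ is mild.
\end{lem}

\begin{proof}
(1) The trace of $z_1$ is a section of this line bundle. Its divisor on $T_{KM}$ is defined by the sum of the two characters $0$ and $-2e_1$, viewed as elements of $KM[\Lambda]$. So $b(\varepsilon_T)$ is the class of $-e_1$.

(2) An element $w$ of the image of $b$ is fixed by $\Sigma$. By \eqref{eq-W}, $d_J$ is then a square in $k$. So $|J|$ is $0$ or $4$, and $2w=0$.

(3) Let $F$ be the largest subfield of $M$ that embeds in $k(D)$ over $k$. The group $\Sigma$ permutes the components of the reduced divisor $D_M$ transitively, with stabilizer $\Gal(M/F)$. Let $w\in W$ be the image of one component. It is fixed by $\Gal(M/F)$, so $d_J$ is a square in $F$. By \eqref{eq-W},
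\[
b(D)=\sum_{\tau\in\Gal(F/k)}\tau w=[F:k]\,w+\nu e,\qquad
\nu=\begin{cases}0&\text{if }d_J\in k^{\times2},\\ [F:k]/2&\text{otherwise.}\end{cases}
\]
If $[F:k]\geq4$, this is zero, because $4w=0$. Suppose that $F=k_i$, so that $b(D)=(|J|+\nu)e$. Either $d_J\in k^{\times2}$, and then $|J|$ is even and $\nu=0$, or $d_J\in d_ik^{\times2}$, and then $|J|$ is odd and $\nu=1$. Again $b(D)=0$.

Thus $b(D)\neq0$ forces $[F:k]\leq2$ and $F\neq k_i$ for all $i$. Then no $d_i$ is a square in $k(D)$, and the $d_i$ generate a subgroup of order at least $4$ of $k(D)^\times/k(D)^{\times2}$.
\end{proof}

\subsection{Specialization}

\begin{prop}\label{prop-spec}
Let $K=k(t_1,\dots,t_s)$, with $s\geq0$ independent variables. Let $D\subset T_K$ be a prime divisor with $b(D)\neq0$, and let $L/K(D)$ be an extension of odd degree. Then $L$ has a valuation $v$, trivial on $k$, such that:

(a) $v(t_1),\dots,v(t_s)$ are linearly independent in $v(L^\times)/2$;

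(b) the residue field of $v$ is mild.
\end{prop}

\begin{proof}
We use induction on $s$. If $s=0$, take the trivial valuation and apply Lemma \ref{lem-b} (3).

Suppose that $s\geq1$. Put $K_0=k(t_1,\dots,t_{s-1})$ and $\CO=K_0[t_s]_{(t_s)}$. Let $\mathcal D$ be the closure of $D$ in $T_\CO$, and let $\sum m_jD_j$ be its special fibre, as a divisor of $T_{K_0}$. We claim that
\begin{equation}\label{eq-spec}
b(D)=\sum_j m_j\,b(D_j).
\end{equation}
Indeed, $\CO\otimes_kM$ is a discrete valuation ring, so $(\CO\otimes_kM)[\Lambda]$ is factorial. In this ring $\mathcal D$ has an equation $f$, with nonzero reduction $\bar f$. For $\tau\in\Sigma$, the quotient $\tau f/f$ is a unit of $\CO\otimes_kM$ times a character $\chi_\tau$. Hence
\[
\tau b(f)-b(f)=\chi_\tau=\tau b(\bar f)-b(\bar f).
\]
So $b(f)-b(\bar f)\in(\BQ^r)^\Sigma=0$, which proves \eqref{eq-spec}.

By \eqref{eq-spec} and Lemma \ref{lem-b} (2), there is an index $j$ with $m_j$ odd and $b(D_j)\neq0$. The local ring of $\mathcal D$ at the generic point of $D_j$ has dimension $1$, and $t_s$ has order $m_j$ in it. Its integral closure in $L$ is a finite module over it. Let $u$ run through the normalized valuations attached to the maximal ideals of this closure. By \cite[Appendix A.3]{Fu},
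\[
\sum_u u(t_s)\,[\kappa(u):K_0(D_j)]=[L:K(D)]\,m_j .
\]
The right side is odd. So for some $u$, both $u(t_s)$ and $[\kappa(u):K_0(D_j)]$ are odd.

By induction, $\kappa(u)$ has a valuation $v'$ satisfying (a) and (b) for $t_1,\dots,t_{s-1}$. Let $v$ be the composite of $u$ and $v'$. It has the same residue field as $v'$. The exact sequence
\[
0\to v'(\kappa(u)^\times)\to v(L^\times)\to\BZ\to0
\]
splits, and $v(t_s)$ maps to an odd integer. This gives (a).
\end{proof}

\subsection{The forms}

Divide the variables $t_1,\dots,t_s$ into $r$ disjoint nonempty blocks. For each $i$, let $\varphi_i$ be a diagonal form of positive dimension whose entries are distinct, nonconstant, squarefree monomials in the variables of the $i$-th block. Over $K=k(t_1,\dots,t_s)$, put
\begin{equation}\label{eq-q}
q:=\bigl(\langle1,-d_1\rangle\otimes\varphi_1\bigr)\perp\dots\perp\bigl(\langle1,-d_r\rangle\otimes\varphi_r\bigr).
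\end{equation}
Identify $\langle1,-d_i\rangle$ with the norm form of $k_i$. Letting $z_i$ act by multiplication on the $i$-th summand defines a homomorphism $\widetilde T_K\to\GO^+(q)$, which is the identity on scalars. It induces $T_K\to G_q$, and $\varepsilon$ pulls back to $\varepsilon_T$.

We recall an elementary criterion for anisotropy. Let $v$ be a valuation on an extension of $k$, trivial on $k$. Let $\psi_\alpha$ be forms over $k$ which are anisotropic over the residue field. If the values $v(m_\alpha)$ are distinct modulo $2$, then $\perp_\alpha m_\alpha\psi_\alpha$ is anisotropic, because nonzero values of different summands have different valuations. In particular the form \eqref{eq-q} is anisotropic.

\begin{thm}\label{thm-torus}
Let $q$ be the form \eqref{eq-q}.

(1) Every exceptional divisor $D\subset T_K$ satisfies $b(D)=0$.

(2) The torus $T_K$ does not act trivially on the motive of $X_q$ modulo $2$.

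(3) Suppose that $r=4$ and $\varphi_i=\langle t_i\rangle$. Then $q$ has dimension $8$ and trivial discriminant, and the class $[I]$ of \S\ref{3.2} is not $T_K$-invariant modulo $2$.
\end{thm}

\begin{proof}
Suppose that $b(D)\neq0$. Let $v$ be a valuation on $L=K(D)$ as in Proposition \ref{prop-spec}, with residue field $\kappa$. Choose $i\neq j$ such that $d_id_j$ is not a square in $\kappa$. Choose an entry $m$ of $\varphi_i$ and an entry $m'$ of $\varphi_j$, and put $L'=L(\sqrt{-mm'})$.

Since $v(mm')\notin2v(L^\times)$, the valuation $v$ is totally ramified in $L'$. The residue field is still $\kappa$, and the kernel of $v(L^\times)/2\to v(L'^\times)/2$ is generated by $v(mm')$.

The entries of $\varphi_1,\dots,\varphi_r$ have distinct values in $v(L^\times)/2$. They are nonconstant and the blocks are disjoint, so $\{m,m'\}$ is the only pair of entries whose product is $mm'$ up to a square monomial. It is therefore the only pair whose values become equal in $v(L'^\times)/2$. Over $L'$ we have
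\[
m\langle1,-d_i\rangle\perp m'\langle1,-d_j\rangle\cong\BH\perp m\langle-d_i,d_j\rangle .
\]
The form $\langle-d_i,d_j\rangle$ and all the forms $\langle1,-d_l\rangle$ are anisotropic over $\kappa$. By the criterion above, the complement of this hyperbolic plane in $q_{L'}$ is anisotropic. So $i_W(q_{L'})=1$, and $D$ is not exceptional. This proves (1).

By (1) and Lemma \ref{lem-b}, the homomorphism $b$ vanishes on $2\,\Pic(T_K)$ and on all exceptional divisors, but not on $\varepsilon_T$. Now (2) follows from Theorem \ref{thm-diag}. In case (3), the discriminant $d_1d_2d_3d_4$ is a square, and Theorem \ref{thm-inc} applies.
\end{proof}

\section{The main results}\label{6}

In this section $k$ is again any field of characteristic not $2$. We combine the results of \S\ref{2}, \S\ref{4} and \S\ref{5}. By Lemma \ref{lem-basic} (2), whenever a group acts nontrivially below, its generic point does.

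\begin{thm}\label{main1}
Let $q$ be a quadratic form of dimension at least $3$ over $k$.

(1) If $q$ has even dimension and nontrivial discriminant, and $C_0(q)$ has index at least $4$ over its centre, then $G_q$ does not act trivially on the motive of $X_q$ modulo $2$.

(2) If $\dim q=6$, the following conditions are equivalent:

\quad(a) $G_q$ acts trivially on the motive of $X_q$;

\quad(b) $G_q$ acts trivially on the motive of $X_q$ modulo $2$;

\quad(c) $C_0(q)$ is not a division algebra;

\quad(d) $G_q$ is $R$-trivial.

(3) For every $m\geq1$, there are a purely transcendental extension $K/k$ and an anisotropic form in $I^m(K)$ of dimension $3\cdot2^m$ for which the conclusion of (1) holds.
\end{thm}

\begin{proof}
In (1), the hypothesis on the index forces $\dim q\geq6$, so Theorem \ref{thm-outer} applies.

In (2), (a) clearly implies (b), and (b) implies (c) by Proposition \ref{prop-six}. That (c) implies (d) is Merkurjev's theorem on adjoint groups of type $D_3$ \cite[Theorems 2 and 3]{Me}. Finally (d) implies (a) by Lemma \ref{lem-basic} (1).

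For (3), adjoin three variables $d_1,d_2,d_3$ to $k$. Apply Theorem \ref{thm-torus} (2) with $r=3$ and
\[
\varphi_i=\langle t_{i,0}\rangle\otimes\langle1,t_{i,1}\rangle\otimes\dots\otimes\langle1,t_{i,m-1}\rangle .
\]
The form \eqref{eq-q} is then a sum of three scalar multiples of $m$-fold Pfister forms.
\end{proof}

\begin{thm}\label{main2}
(1) Let $Z$ be a projective homogeneous variety under a semisimple group $G$. Every class of codimension at most $2$ on $Z$ is $G$-invariant.

(2) Let $K=k(d_1,d_2,d_3,t_1,t_2,t_3,t_4)$, with seven independent variables, and let
\[
q=t_1\langle1,-d_1\rangle\perp t_2\langle1,-d_2\rangle\perp t_3\langle1,-d_3\rangle\perp t_4\langle1,-d_1d_2d_3\rangle .
\]
Let $Y$ be one of the two families of maximal totally isotropic subspaces of $q$. Then $X_q\times Y$ is homogeneous under $G_q\times G_q$, and the incidence class in $\CH^3(X_q\times Y)$ is not invariant under this group, even modulo $2$.
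\end{thm}

\begin{proof}
Part (1) is Proposition \ref{prop-codim2}. Part (2) is Theorem \ref{thm-torus} (3), over the base field $k(d_1,d_2,d_3)$.
\end{proof}

\begin{cor}\label{cor-dim}
Let $d\geq1$. Question \ref{ques2} has a positive answer for all smooth quadrics of dimension $d$ over all extensions of $k$ if and only if $d$ is odd or $d=2$.
\end{cor}

\begin{proof}
If $d$ is odd, then $G_q=\SO(q)$ is rational by the Cayley transform. If $d=2$, then $G_q$ is the Weil restriction of $\PGL_1(C_0(q))$ from the centre of $C_0(q)$ \cite[\S15.B]{KMRT}, and this is rational. In both cases Lemma \ref{lem-basic} applies. If $d\geq4$ is even, apply Theorem \ref{thm-torus} (2) over $k(d_1,d_2,d_3)$, with $r=3$ and $\sum\dim\varphi_i=d/2+1$.
\end{proof}

\begin{cor}\label{cor-tors}
Let $q$ be as in Theorem \ref{main1} (1) or Theorem \ref{thm-torus}. Let $F$ be the function field of $G_q$, and let $g\in G_q(F)$ be the generic point.

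(1) The class $[\Gamma_g]-[\Delta]$ has order $2$ and is not divisible by $2$.

(2) For every smooth projective compactification $\overline G$ of $G_q$, we have $[g]\neq[1]$ in $\CH_0(\overline G_F)/2$. In particular $\overline G$ is not universally $\CH_0$-trivial.
\end{cor}

\begin{proof}
We have seen that $[\Gamma_g]-[\Delta]$ is not divisible by $2$. Lift $g$ to a proper similitude with multiplier $a$. Over $F(\sqrt a)$, the point $g$ comes from the rational group $\SO(q)$, so $[\Gamma_g]-[\Delta]$ vanishes there. The transfer shows that this class is killed by $2$. This proves (1).

The closure of the graph of the action in $\overline G\times X_q\times X_q$ is a correspondence from $\overline G$ to $X_q\times X_q$. It sends $[g]$ to $[\Gamma_g]$ and $[1]$ to $[\Delta]$. This proves (2).
\end{proof}

\begin{rem}
Two points are not settled here. In dimension greater than $6$, we give no necessary and sufficient condition on $q$ for $G_q$ to act trivially on the motive of $X_q$. Also, the classes that we move lie on a product of two flag varieties. We do not know whether Question \ref{ques1} has a positive answer when $G$ is absolutely almost simple.
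\end{rem}

\end{document}
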